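\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{Transition Layers for the Heterogeneous Allen--Cahn Equation\\ without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We study the Neumann problem for $\e^2\Delta u=(u-a(x))(u^2-1)$ in a smooth bounded domain of $\R^n$, where $|a|<1$ and $a$ vanishes transversally on a closed hypersurface. Without symmetry, solutions tending to $\pm1$ on $\{\pm a>0\}$ were known only when $\e$ avoids a resonant set. We prove that in every dimension, if $a$ is replaced by $ta$ with $t$ outside a set of Hausdorff dimension zero, such a solution exists for \emph{all} small $\e$. It has one or three layers. For $n=2$, a solution with the usual one-layer profile exists for every $a$ and all small $\e$. We show that this last statement is false in every dimension $n\ge3$.

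\begin{center}
{\it Key Words:} Fife--Greenlee problem, transition layers, resonance, Toda system.

{\bf AMS subject classification: 35J25, 35B25, 35B34, 35B40}
\end{center}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain. This paper concerns the problem
\begin{equation}\label{eq:P}
\e^2\Delta u=(u-a(x))(u^2-1)\ \text{ in }\Omega,\qquad \pa_\nu u=0\ \text{ on }\pa\Omega .
\end{equation}
We call a smooth function $a:\overline\Omega\to(-1,1)$ \emph{admissible} if $K=\{a=0\}$ is nonempty, does not meet $\pa\Omega$, and $\n a\ne0$ on $K$. We set $\Omega_\pm=\{\pm a>0\}$. A point near $K$ is described by its projection $y\in K$ and its signed distance $\z$, positive in $\Omega_+$. We write $\kappa=\Delta\z|_K$ for the mean curvature and $H(s)=\tanh(s/\sqrt2)$.

Fife and Greenlee \cite{fg} found, for all small $\e$, a stable solution tending to $\mp1$ in $\Omega_\pm$. Solutions with the opposite behavior,
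\begin{equation}\label{eq:lim}
u_\e\to\pm1\quad\text{uniformly on compact subsets of }\Omega_\pm,
\end{equation}
are unstable. They were obtained in one dimension in \cite{hs} and in the radial case in \cite{d}. Without symmetry there is a resonance: the linearized operator has small eigenvalues which keep crossing zero as $\e\to0$. In the radial case these crossings produce bifurcations \cite{s}.

Del Pino, Kowalczyk and Wei \cite{dkw} treated $n=2$ under a gap condition on $\e$. Mahmoudi, Malchiodi and Wei \cite{mmw} proved, for every $n$, that \emph{along some sequence} $\e_j\to0$ there are solutions satisfying \eqref{eq:lim} and
\begin{equation}\label{eq:one}
u_\e=H\big(\z/\e+\Phi(y)\big)+O(\e)\quad\text{near }K,
\end{equation}
with $\Phi$ smooth. Clusters with an odd number of layers were constructed by Wei and Yang \cite{wy} for $n=2$, again under a gap condition, and by Du and Wei \cite{dw} for all $n$, again along a sequence. To our knowledge the resonant values have not been treated, and they are the subject of this paper.

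We say that $u_\e$ is a \emph{one-layer solution} if \eqref{eq:one} holds with $\Phi=-\kappa/(\sqrt2|\n a|)$. This is the only possible $\Phi$, see the end of Section \ref{s:7}. We say that $u_\e$ is a \emph{three-layer solution} if
\[
u_\e=H(\z/\e-\xi_1)-H(\z/\e-\xi_2)+H(\z/\e-\xi_3)+O(\e|\log\e|^C)\quad\text{near }K,
\]
where the functions $\xi_i=O(|\log\e|)$ on $K$ are those of Subsection \ref{ss:app}. In both cases we also require $u_\e=\pm1$ in the rest of $\Omega_\pm$, up to the same error. Thus \eqref{eq:lim} holds.

\begin{thm}\label{t:1}
Let $n\ge2$, let $a$ be admissible and let $t_*=1/\max|a|$. There is a set $\mathcal E\subset(0,t_*)$ of Hausdorff dimension zero with the following property. For each $t\in(0,t_*)\setminus\mathcal E$ there is $\e_0>0$ such that problem \eqref{eq:P} with coefficient $ta$ has a one-layer or a three-layer solution for every $\e\in(0,\e_0)$.

Moreover, for every $t\in(0,t_*)$ there is a one-layer solution for all small $\e$ outside a set whose intersection with $(0,r)$ has measure $O(r^p)$ for every $p$.
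\end{thm}

The next two theorems determine the dimensions in which the theorem of \cite{mmw}, with its profile \eqref{eq:one}, holds for all small $\e$.

\begin{thm}\label{t:2}
Let $n=2$. For every admissible $a$, problem \eqref{eq:P} has a one-layer solution for all sufficiently small $\e$.
\end{thm}

\begin{thm}\label{t:3}
Let $n\ge3$ and $\Omega=B_2(0)$. There are an admissible $a$, with $K=S^{n-1}$, and a sequence $\e_j\to0$ with the following property. For $\e=\e_j$ the equation in \eqref{eq:P} has no solution in $\{|\z|<\sqrt\e\}$ satisfying there
\begin{equation}\label{eq:close}
\Big|u-H\Big(\frac\z\e-\frac{\kappa(y)}{\sqrt2|\n a(y)|}\Big)\Big|\le\e^{4/5}.
\end{equation}
Consequently there is no smooth $\Phi$ for which solutions of the form \eqref{eq:one} exist for all small $\e$.
\end{thm}

One question remains open: for $n\ge3$ we do not know whether \emph{some} solution satisfying \eqref{eq:lim} exists for all small $\e$ when $t\in\mathcal E$.

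We now describe the proofs. From \cite{mm,mmw} we take the use of very accurate approximate solutions together with derivatives of eigenvalues. The last assertion of Theorem \ref{t:1} is a by-product of that method; compare \cite{mmp}. The three-layer configuration is that of \cite{wy,dw}. The new point in Theorem \ref{t:1} is that the two configurations resonate along transversal curves in the $(\e,t)$ plane. When $\e/t$ is kept fixed, the small eigenvalues of one layer are almost stationary. Those of three layers all move in the same direction, because the distance between the layers changes. Simultaneous resonances therefore occupy very small sets, which we discard as is usual in small divisor problems.

For the other two theorems we study the energy on the approximate kernel. On a curve its cubic part is negligible and its quartic part is negative definite, so it has a local maximum. On a sphere of dimension at least two, a zonal mode focuses at the poles and gives a nonzero cubic part. We choose $a$ so that this mode is isolated. The reduced equation is then essentially quadratic, and a very small change of $a$ removes its roots.

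Section \ref{s:2} contains preliminaries, and Section \ref{s:3} the approximate solutions and their spectral analysis. Theorem \ref{t:1} is proved in Section \ref{s:4}. Section \ref{s:5} studies a single layer at resonance, and Theorems \ref{t:2} and \ref{t:3} are proved in Sections \ref{s:6} and \ref{s:7}.

\section{Notation and preliminaries}\label{s:2}

We set $m=n-1$, $h=\sqrt\e$ and $\beta=\sqrt2\,t|\n a|$ on $K$. The parameter $t$ stays in a compact subset of $(0,t_*)$. The number of layers is $N\in\{1,3\}$. We put $\ell=1$ if $N=1$ and $\ell=|\log\e|$ if $N=3$, and $X\lesssim Y$ means $X\le C\ell^CY$.

The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\Omega,dx/\e)$ or to $L^2(K)$. For $f$ on $\Omega$ and $v$ on $K$ we also use
\[
\|f\|_*=\sum_{i\le2}\e^i\|\n_x^if\|,\qquad \|v\|_h=\sum_{i\le2}h^i\|\n^iv\|.
\]
Operators on $\Omega$ always carry the Neumann condition.

\subsection{Geometry near $K$}

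For $|\z|<2\delta$, with $\delta$ small, we have $dx=\cJ(y,\z)\,dy\,d\z$. Let $\mathsf k=\pa_\z\log\cJ$, so that $\mathsf k(y,0)=\kappa$. Let $\Delta_\z$ be the Laplacian of the parallel hypersurface at distance $\z$. With $z=\z/\e$, the equation reads
\[
\fS(u):=u_{zz}+\e\,\mathsf k\,u_z+\e^2\Delta_\z u+(u-ta)(1-u^2)=0 .
\]
We use the symbol $\fS$ for this operator on all of $\Omega$. From now on $\n$ acts in $y$ only.

We write $f=\cO(\e^p)$ for a family of functions on $K\times\R$ if $|\mathcal Df|\lesssim\e^p$ for every product $\mathcal D$ of the operators $z$, $\pa_z$, $\n$, $\e\pa_\e$, $\pa_t$. The constants may depend on $\mathcal D$. For functions on $K$ the first two operators are omitted.

Cutting off such an $f$ to $\{|\z|\le\delta\}$ changes it by $\cO(\e^p)$ for every $p$. We do this tacitly, and in the same way we make approximate solutions equal to $\pm1$ for $\pm\z\ge\delta$. All these functions are then defined on $\Omega$.

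\subsection{The one-dimensional operator}

The operator $\cL_0=\pa_s^2+1-3H^2$ annihilates $H'$ and is negative definite on its orthogonal complement; see \cite[Lemma 2.1]{mmw}. We have
\begin{equation}\label{eq:H}
1-H^2=\sqrt2H',\quad c_0:=\int H'^2=\frac{2\sqrt2}3,\quad \cL_0(sH')=2H'',\quad \int(1-H^2)H'e^{\pm\sqrt2s}=\frac83 .
\end{equation}
Let $\xi=(\xi_1,\dots,\xi_N)=\cO(1)$ be functions on $K$ with $e^{-\sqrt2(\xi_{i+1}-\xi_i)}=\cO(\e)$. Set
\[
H_i=H(z-\xi_i),\quad U_\xi=\sum_i(-1)^{i+1}H_i,\quad Z_i=(-1)^{i+1}c_0^{-1/2}H_i',\quad \cL_\xi=\pa_z^2+1-3U_\xi^2 .
\]
From $1+H(s)=e^{\sqrt2s}(1-H(s))$ we get
\begin{equation}\label{eq:tails}
(1-H_i)(1+H_j)=\cO(\e^{j-i})\qquad(i<j).
\end{equation}
Hence $\cL_\xi Z_i=\cO(\e)$ and $\int Z_iZ_j\,dz=\delta_{ij}+\cO(\e)$.

\begin{lem}\label{l:A}
The operator $Aw=-\cL_\xi w+\sum_iZ_i\int wZ_i\,dz$ is uniformly positive on $L^2(\R)$. If $g=\cO(\e^p)$, then $A^{-1}g=\cO(\e^p)$ and
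\[
\cL_\xi A^{-1}g=-g+\sum_iZ_i\int gZ_i\,dz+\cO(\e^{p+1}).
\]
\end{lem}

\begin{proof}
For $N=1$ positivity is the property of $\cL_0$ recalled above. For $N=3$ it follows from that case by a partition of unity, since the distances between the layers diverge. Thus $A^{-1}:L^2\to H^2$ is uniformly bounded. Commuting the equation $Aw=g$ repeatedly with $z,\pa_z,\n,\e\pa_\e,\pa_t$ gives $w=\cO(\e^p)$. Finally $AZ_i=Z_i+\cO(\e)$, so $\int wZ_i=\int gZ_i+\cO(\e^{p+1})$.
\end{proof}

\subsection{Zonal harmonics}\label{ss:zonal}

Let $m\ge2$ and let $\theta$ be the polar angle on $S^m$. A function is \emph{zonal} if it depends only on $\theta$. Let $Y_l$ be the zonal harmonic of degree $l$ with $Y_l(0)=1$. We use two classical facts.

By Dougall's linearization formula \cite[\S6.8]{aar}, $Y_jY_l$ is a convex combination of the $Y_{l+i}$ with $|i|\le j$, and $\int Y_l^3\asymp l^{-m}$ for even $l$. By \cite[Theorem 8.21.13]{sz}, for $1/l\le\theta\le\pi-1/l$,
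\begin{equation}\label{eq:darboux}
Y_l=C_l(l\sin\theta)^{-\frac{m-1}2}\Big[\cos\big((l+\tfrac{m-1}2)\theta-\tfrac{(m-1)\pi}4\big)+O\big((l\sin\theta)^{-1}\big)\Big],\qquad C_l\asymp1 .
\end{equation}
Suppose $l\asymp1/h$, and put $\varpi=(1+l\sin\theta)^{-(m-1)/2}$. Since $|Y_l|\le1$, \eqref{eq:darboux} and elliptic estimates give $h^i|\n^iY_l|\le C_i\varpi$. Moreover
\begin{equation}\label{eq:varpi}
\int Y_l^2\asymp\int\varpi^2\asymp h^{m-1},\qquad\int\varpi^4\le Ch^m|\log h|,\qquad h\int\varpi^3=o(h^m).
\end{equation}
If $\Xi>0$ is smooth and zonal and $\Xi(0)=\Xi(\pi)$, then for large even $l$
\begin{equation}\label{eq:cube}
\int\Xi\,Y_l^3\ge c\,h^m .
\end{equation}
Indeed, $\Xi-\Xi(0)=O(\sin^2\theta)$ and $\cos^3$ has mean zero. So \eqref{eq:darboux} and one integration by parts bound $|\int(\Xi-\Xi(0))Y_l^3|$ by $Ch^{m+2}+Ch\int\varpi^3$.

\section{Asymptotic analysis}\label{s:3}

\subsection{Approximate solutions and eigenfunctions}\label{ss:app}

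For $N=1$ let $F(\xi)=\kappa/\beta-\xi$. For $N=3$ let $\tau_j=24(\e\beta)^{-1}e^{-\sqrt2(\xi_{j+1}-\xi_j)}$ and
\[
F(\xi)=\Big(\frac\kappa\beta-\xi_1-\frac{\tau_1}{\sqrt2},\ \ \frac\kappa\beta+\xi_2+\frac{\tau_1-\tau_2}{\sqrt2},\ \ \frac\kappa\beta-\xi_3+\frac{\tau_2}{\sqrt2}\Big).
\]
We claim that, for $\xi$ as in Lemma \ref{l:A} and $w=\cO(\e)$,
\begin{equation}\label{eq:proj}
\fS(U_\xi+w)=\cO(\e),\qquad \mathcal P_i(\xi,w):=\int\fS(U_\xi+w)Z_i\,dz=\sqrt{c_0}\,\e\beta F_i(\xi)+\cO(\e^2).
\end{equation}
The contribution of $w$ to $\mathcal P_i$ is $\int w\cL_\xi Z_i+\cO(\e^2)=\cO(\e^2)$. By \eqref{eq:H} and \eqref{eq:tails}, the terms containing $\mathsf k$ and $a$ contribute $\sqrt{c_0}\,\e(\kappa+(-1)^i\beta\xi_i)+\cO(\e^2)$. For $N=3$ there is also the interaction
\[
\pa_z^2U_\xi+U_\xi-U_\xi^3=3(H_1-H_2)(H_2-H_3)(H_1+H_3)=\cO(\e).
\]
When it is integrated against $H_i'$, \eqref{eq:tails} allows us to replace it, with an error $\cO(\e^2)$, by
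\[
6(1-H_i^2)\big(e^{\sqrt2(z-\xi_{i+1})}-e^{-\sqrt2(z-\xi_{i-1})}\big),
\]
where terms with $\xi_0$ or $\xi_4$ are omitted. The last formula in \eqref{eq:H} now gives \eqref{eq:proj}.

The same computation shows that, for fixed $w$, \eqref{eq:proj} may be differentiated any number of times with respect to $(\xi,\n\xi,\n^2\xi)$, regarded as independent variables.

We next solve $F(\xi)=0$. For $N=1$ the solution is $\xi^0=\kappa/\beta$. For $N=3$, adding the equations gives $\xi_1-\xi_2+\xi_3=3\kappa/\beta$. The first and third equations then become
\begin{equation}\label{eq:tau}
\tau_1+\log\tau_2=\log\frac{24}{\e\beta}-\frac{2\sqrt2\kappa}\beta,\qquad
\tau_2+\log\tau_1=\log\frac{24}{\e\beta}+\frac{2\sqrt2\kappa}\beta .
\end{equation}
By the contraction principle, \eqref{eq:tau} has a unique solution in $[\ell/2,2\ell]^2$. It is smooth in $(y,\e,t)$ and satisfies $\tau_j=\ell(1+o(1))$. It determines a zero $\xi^0$ of $F$ to which Lemma \ref{l:A} applies.

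The matrix $M=-F'(\xi^0)$ is
\[
M=1\quad(N=1),\qquad M=\begin{pmatrix}1+\tau_1&-\tau_1&0\\-\tau_1&\tau_1+\tau_2-1&-\tau_2\\0&-\tau_2&1+\tau_2\end{pmatrix}\quad(N=3).
\]
Let $\nu_i$ be its eigenvalues, and put
\[
D_1=\e\pa_\e,\qquad D_2=\e\pa_\e+t\pa_t .
\]

\begin{lem}\label{l:M}
Let $N=3$. The eigenvalues and unit eigenvectors of $M$ are $\cO(1)$, and uniformly on $K$
\[
c\le\nu_i\le C\ell,\qquad -C\le D_1\nu_i\le0,\qquad D_2\nu_i\le-c\,\ell^{-2}.
\]
\end{lem}

\begin{proof}
The matrix $M-\mathrm{diag}(1,-1,1)$ annihilates $(1,1,1)$, and its other eigenvalues are asymptotic to $\ell$ and $3\ell$. Hence $\nu_1\to1/3$, $\nu_2\sim\ell$ and $\nu_3\sim3\ell$. The eigenvectors converge to the normalizations of $(1,1,1)$, $(1,0,-1)$ and $(1,-2,1)$. The separation of the eigenvalues gives the bounds $\cO(1)$.

From \eqref{eq:tau},
\[
D_1\tau_j=-1+o(1),\qquad D_2\tau_j=O(1),\qquad D_2\tau_1+D_2\tau_2=-4+o(1).
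\]
Let $Me=\nu e$ with $|e|=1$, and let $D$ be $D_1$ or $D_2$. Using the first and last rows of $M$, we find
\[
D\nu=(e_1-e_2)^2D\tau_1+(e_3-e_2)^2D\tau_2=(\nu-1)^2\Big(\frac{e_1^2}{\tau_1^2}D\tau_1+\frac{e_3^2}{\tau_2^2}D\tau_2\Big).
\]
The first expression gives the bounds on $D_1\nu$. In the second, $|\nu-1|\ge1/2$, and $e_1^2$ and $e_3^2$ have the same positive limit. This gives the bound on $D_2\nu$.
\end{proof}

\begin{pro}\label{p:app}
For each $k\ge2$ there is $U=U_{\xi^0}+\cO(\e)$ with $\fS(U)=\cO(\e^k)$. The functions obtained for different $k$ differ by $\cO(\e^2)$. Let
\[
L=\e^2\Delta+1-3U^2+2taU .
\]
There are $\Psi_1,\dots,\Psi_N=\cO(1)$, orthonormal in $L^2(\cJ dz)$ for each $y$, such that
\begin{equation}\label{eq:Psi}
L\Psi_i=\e\beta\nu_i\Psi_i+\cO(\e^2).
\end{equation}
Up to $\cO(\e)$, they are obtained from the $Z_j$ by an orthogonal matrix.
\end{pro}

\begin{proof}
We construct $\xi=\xi^0+\cO(\e)$ and $w=\cO(\e)$ such that $U=U_\xi+w$ satisfies $\fS(U)=\cO(\e^k)$ and $\mathcal P(\xi,w)=\cO(\e^{k+1})$. For $k=1$ we take $(\xi^0,0)$.

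Given such a pair, add $A^{-1}\fS(U)=\cO(\e^k)$ to $w$. By Lemma \ref{l:A}, both $\fS(U)$ and $\mathcal P$ are now $\cO(\e^{k+1})$. Next add $(\sqrt{c_0}\,\e\beta M)^{-1}\mathcal P=\cO(\e^k)$ to $\xi$. By the differentiated form of \eqref{eq:proj}, $\fS(U)$ remains $\cO(\e^{k+1})$ and $\mathcal P$ becomes $\cO(\e^{k+2})$. This completes the induction.

Differentiating $\mathcal P_j$ in $\xi_i$ and using $\fS(U)=\cO(\e^2)$, we get $\int Z_jLZ_i\,dz=\e\beta M_{ij}+\cO(\e^2)$. Let $e$ be the $i$-th unit eigenvector of $M$ and let $\tilde Z_i=\sum_je_jZ_j$. Then $g_i=(L-\e\beta\nu_i)\tilde Z_i$ is $\cO(\e)$, and $\int g_iZ_j\,dz=\cO(\e^2)$. By Lemma \ref{l:A}, $\tilde Z_i+A^{-1}g_i$ satisfies \eqref{eq:Psi}. Orthonormalization multiplies these functions by a matrix $\mathrm{Id}+\cO(\e)$, which preserves \eqref{eq:Psi}.
\end{proof}

\subsection{Resonant eigenvalues and their derivatives}

For $v:K\to\R^N$ let $Ev=\sum_iv_i\Psi_i$. This is an isometry, with adjoint $(E^*f)_i=\int f\Psi_i\cJ\,dz$. By \eqref{eq:Psi},
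\begin{equation}\label{eq:LE}
LE=E\cB+R,\qquad\cB=\e^2\Delta_K+\e\beta\nu,\qquad\nu=\mathrm{diag}(\nu_i),
\end{equation}
where
\begin{equation}\label{eq:R}
Rv=\sum_i\Big(\e^2\Psi_i(\Delta_\z-\Delta_K)v_i+2\e^2\la\n\Psi_i,\n v_i\ra_\z+\cO(\e^2)v_i\Big).
\end{equation}
The second-order coefficients of $R$ are $\cO(\e^3)$, so $\|Rv\|\lesssim\e^{3/2}\|v\|_h$.

\begin{lem}\label{l:lin}
If $f=Ev+w$ and $E^*w=0$, then
\begin{gather}
\|E^*Lw\|\lesssim\e\|w\|_*,\qquad\|w\|_*\lesssim\|Lf\|+\e^{3/2}\|v\|_h,\label{eq:w}\\
\|\cB v\|\lesssim\|Lf\|+\e^{3/2}\|v\|_h,\qquad\|v\|_h\lesssim\|v\|+\e^{-1}\|Lf\|.\label{eq:v}
\end{gather}
\end{lem}

\begin{proof}
We have $\la Lw,Ev'\ra=\la w,Rv'\ra$ for every $v'$. Moving the derivatives in \eqref{eq:R} onto $w$ gives the first estimate.

Next, $-\la Lw,w\ra\ge c\|w\|^2$. To see this, use a partition of unity at $|z|\asymp\e^{-1/2}$. In the outer region the potential of $L$ is at most $-c$, because $\max|ta|<1$. In the inner region, discard the tangential gradient and use the positivity of $A$ for each $y$, together with $E^*w=0$.

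Since $(1-EE^*)Lw=(1-EE^*)(Lf-Rv)$, it follows that
\[
\|w\|+\|Lw\|\le C\big(\|Lf\|+\|Rv\|+\|E^*Lw\|\big).
\]
Elliptic regularity and the first estimate now give the second. The third follows from
\begin{equation}\label{eq:EL}
E^*Lf=\cB v+E^*Rv+E^*Lw,
\end{equation}
and the fourth from $\|v\|_h\lesssim\|v\|+\e^{-1}\|\cB v\|$.
\end{proof}

Let $\lambda^N_1\ge\lambda^N_2\ge\cdots$ be the eigenvalues of $L$. The operator $\e^{-2}L$ is $\Delta$ plus a bounded potential depending smoothly on $(\e,t)$. By first-order perturbation theory \cite{k}, the $\lambda_j^N$ are locally Lipschitz. Each one-sided derivative in a direction $D$ equals $\la(DL)f,f\ra$ for some corresponding unit eigenfunction $f$.

\begin{pro}\label{p:der}
Wherever $|\lambda_j^N|\le\e^2$, the one-sided derivatives satisfy
\[
-C\e\ell\le D_1\lambda_j^N\le-c\,\e,\qquad |D_2\lambda^1_j|\le C\e^{3/2},\qquad D_2\lambda_j^3\le-c\,\e|\log\e|^{-2}.
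\]
\end{pro}

\begin{proof}
Let $f=Ev+w$ be a unit eigenfunction with eigenvalue $\lambda$, $|\lambda|\le\e^2$. By Lemma \ref{l:lin},
\[
\|v\|_h\lesssim1,\qquad\|w\|_*+\|\cB v\|\lesssim\e^{3/2},\qquad\|v\|=1+o(1).
\]
Let a dot denote $D_1$ or $D_2$, taken at fixed $x\in\Omega$. In the variables $(y,z)$ this adds the term $-z\pa_z$, so the classes $\cO(\e^p)$ are preserved. Hence
\[
\|\dot Lg\|\lesssim\|g\|_*,\qquad\|\dot E\|\lesssim1,\qquad\|\dot Rv\|\lesssim\e^{3/2}\|v\|_h .
\]
Differentiating \eqref{eq:LE} gives $\dot LE=E\dot\cB+\dot E\cB+\dot R-L\dot E$. Since $\la L\dot Ev,f\ra=\lambda\la\dot Ev,f\ra$, we obtain
\[
\big|\la\dot Lf,f\ra-\la(\dot\cB-2\cB)v,v\ra\big|\lesssim\e^{3/2}.
\]
Finally,
\[
D_1\cB-2\cB=\e\beta(D_1\nu-\nu),\qquad D_2\cB-2\cB=\e\beta D_2\nu .
\]
For $N=1$ we have $\nu=1$, and for $N=3$ we apply Lemma \ref{l:M}.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:4}

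Fix a compact interval $I\subset(0,t_*)$. By Proposition \ref{p:app} there is $C_0$, independent of $k$, such that $|U-U_{\xi^0}|\le\frac12C_0\e\ell^{C_0}$ for $t\in I$ and $\e$ small depending on $k$. Call $(\e,t)$ \emph{$N$-good} if there is a solution with $|u-U_{\xi^0}|\le C_0\e\ell^{C_0}$. Let $\mathcal E_I$ be the set of $t\in I$ for which there are arbitrarily small $\e$ with $(\e,t)$ neither $1$-good nor $3$-good. For the first assertion it suffices to show that $\dim\mathcal E_I=0$.

Fix $p\ge3$ and take $k=2(p+n)+3$. Let $\varrho=2^{-q}$ be small, and let $\e\in[\varrho,2\varrho]$. Suppose that $L$ has no eigenvalue in $[-\varrho^p,\varrho^p]$. Elliptic estimates on balls of radius $\e$ give
\begin{equation}\label{eq:sup}
\|f\|_\infty\le C\big(\|Lf\|_\infty+\e^{-m/2}\|f\|\big),
\end{equation}
so $L^{-1}$ has norm at most $C\e^{-p-n}$ on $C(\overline\Omega)$. The map
\[
f\mapsto-L^{-1}\big[\fS(U)-(3U-ta)f^2-f^3\big]
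\]
is then a contraction of the ball of radius $\e^{p+n+1}$. Hence $(\e,t)$ is $N$-good.

It remains to estimate the set where both operators have an eigenvalue in $[-\varrho^p,\varrho^p]$. Use the coordinates $r_1=\log(\e/t)$ and $r_2=\log t$, in which $\pa_{r_i}=D_i$. Cover $[\varrho,2\varrho]\times I$ by $O(\varrho^{-6})$ coordinate squares of side $\varrho^3$.

Eigenvalues in $[-1,1]$ have derivatives $\lesssim1$, because $\|\dot Lf\|\lesssim\|f\|_*$. So if $|\lambda_j^N|\le\varrho^p$ at one point of a square, Proposition \ref{p:der} applies to $\lambda_j^N$ on the whole square. Also $j\le C\varrho^{-n}$, by Weyl's law and the inequality $L\le\e^2\Delta+C$.

Fix a square and two indices $i,j$. Take two points of the square at which both $|\lambda_i^1|\le\varrho^p$ and $|\lambda_j^3|\le\varrho^p$. Let $d_1,d_2\ge0$ be the distances between their coordinates. Integrating Proposition \ref{p:der} along the coordinate directions gives
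\[
c\varrho\,d_1\le2\varrho^p+C\varrho^{3/2}d_2,\qquad c\varrho|\log\varrho|^{-2}d_2\le2\varrho^p+C\varrho|\log\varrho|\,d_1 .
\]
Therefore $d_2\le\varrho^{p-2}$.

Let $B_q$ be the set of $t\in I$ for which some $\e\in[\varrho,2\varrho]$ is neither $1$-good nor $3$-good. We have covered $B_q$ by $C\varrho^{-2n-6}$ intervals of length $C\varrho^{p-2}$. Since $\mathcal E_I\subset\bigcup_{q\ge q_0}B_q$ for every $q_0$,
\[
\dim\mathcal E_I\le\frac{2n+6}{p-2}.
\]
The set $\mathcal E_I$ does not depend on $p$, so its dimension is zero.

For the last assertion, fix $t$ and use only the bound on $D_1\lambda^1_i$, on $O(\varrho^{-3})$ intervals of length $\varrho^3$ in $r_1$. The values $\e\in[\varrho,2\varrho]$ which are not $1$-good lie in a set of measure at most $C\varrho^{p-n-4}$. Summing over dyadic $\varrho$ completes the proof, as $p$ is arbitrary.\qed

\section{A single layer at resonance}\label{s:5}

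From now on $N=1$, $t=1$, $\xi=\kappa/\beta$ and $s=z-\xi$. No logarithms occur, and we no longer require derivatives in $(\e,t)$ in the symbol $\cO$. By Proposition \ref{p:app},
\begin{equation}\label{eq:U1}
U=H(s)+\e U_1,\qquad U_1=\cO(1),\qquad\cL_0U_1=\beta sH'+\cO(\e).
\end{equation}
For $k\ge3$, differentiating $\fS(U)$ in $z$ gives
\begin{equation}\label{eq:LUz}
LU_z=\e a_\z(1-U^2)-\e^2\mathsf k_\z U_z+\cO(\e^3).
\end{equation}
So \eqref{eq:Psi} holds for $\Psi=U_z/(\int U_z^2\cJ dz)^{1/2}$, and we make this choice. Since $\int\Psi\n\Psi\,\cJ dz=\cO(\e)$, \eqref{eq:R} gives
\begin{equation}\label{eq:ER}
E^*Rv=\cO(\e^3)\n^2v+\cO(\e^3)\n v+\cO(\e^2)v .
\end{equation}
We shall write functions in the form $\phi(y)U_z+w$, always with $E^*w=0$. Thus $Ev=\phi U_z$ with $v=(\sqrt{c_0}+\cO(\e))\phi$.

\subsection{Quasimodes}

We work on a component of $K$ on which
\begin{equation}\label{eq:model}
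\Delta_K(\mu\varphi)=\beta\mu(\Delta^0+P_0)\varphi .
\end{equation}
Here $\mu>0$ and $P_0$ are smooth functions, and $\Delta^0$ is symmetric for the measure $\beta\mu^2dy$. There are two cases.

\smallskip\noindent
(C) The component is a closed curve. We let $d\theta=\sqrt\beta\,dy$, with period $\Theta$, and take $\mu=\beta^{-1/4}$ and $\Delta^0=\pa_\theta^2$. We put $Y_l=e^{2\pi il\theta/\Theta}$, $\Lambda_l=(2\pi l/\Theta)^2$ and $\varpi=1$.

\smallskip\noindent
(S) $K=S^m$ with $m\ge2$, and $a$ is $O(m)$-invariant. After an equivariant diffeomorphism of $K$, the measure $\beta\mu^2dy$ is the round one and $\Delta^0$ agrees with the round Laplacian on zonal functions. We take $Y_l$ and $\varpi$ as in Subsection \ref{ss:zonal}, and $\Lambda_l=l(l+m-1)$. In this case $U$ is zonal, and all coefficients below are taken zonal.

\smallskip
In both cases $\Delta^0Y_l=-\Lambda_lY_l$. Let $l>0$ satisfy $|\e^{-1}-\Lambda_l|\le C/h$. Denote by $\cW^p$ the class of functions on $K\times\R$, or on $K$, of the form
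\[
\sum_{|i|\le l/2}f_iY_{l+i}+\cO(\e^\infty),
\]
where $(1+|i|)^qf_i=\cO(\e^p)$ uniformly in $i$, for every $q$. Such functions, and their derivatives with respect to $h\n$ and $\pa_z$, are bounded by $\e^p\varpi$ times a rapidly decreasing function of $z$.

Expanding each $f_i$ in the $Y_j$ and linearizing the products $Y_jY_{l+i}$, we may take the $f_i$ independent of $y$. For $0<|i|\le l/2$ we have $|\Lambda_{l+i}-\Lambda_l|\asymp|i|/h$. This has two consequences.
\begin{itemize}
\item[(a)] $\Delta^0+\Lambda_l$ maps $\cW^p$ to $\cW^{p-1/2}$. So does any smooth vector field, invariant in case (S). This is clear in case (C). In case (S) such a field is, up to a function, the commutator of $\Delta^0+\Lambda_l$ with a smooth zonal function.
\item[(b)] Every $g\in\cW^p$ on $K$ equals $(\Delta^0+\Lambda_l)\varphi+cY_l+\cO(\e^\infty)$, with $\varphi\in\cW^{p+1/2}$ and a constant $c=O(\e^p)$.
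\end{itemize}

\begin{lem}\label{l:quasi}
There are a real number $\lambda=\e-\e^2\Lambda_l+O(\e^2)$ and a function $\psi=\phi_\psi U_z+r$ such that
\[
L\psi=\lambda\beta\psi+\cW^k,\qquad\phi_\psi\in\mu Y_l+\cW^{1/2},\qquad r\in\cW^{3/2}.
\]
For fixed $l$, the number $\lambda$ is continuous in $\e$. In case (S), $\psi$ is real.
\end{lem}

\begin{proof}
Let $T=L-\lambda\beta$, with $\lambda$ of the stated size. For $\varphi\in\cW^p$, formulas \eqref{eq:LE}, \eqref{eq:R}, \eqref{eq:ER}, \eqref{eq:model} and (a) give
\[
TE(\mu\varphi)\in\cW^{p+3/2},\qquad E^*TE(\mu\varphi)\in\e^2\beta\mu(\Delta^0+\Lambda_l)\varphi+\cW^{p+2}.
\]
Also $T-\cL_\xi$ maps $\cW^p$ to $\cW^{p+1}$. Start with $\psi=E(\mu Y_l)$ and $\lambda=\e-\e^2\Lambda_l$. Then, with $p=3/2$,
\begin{equation}\label{eq:ind}
T\psi\in\cW^p,\qquad E^*T\psi\in\cW^{p+1/2}.
\end{equation}
Assume \eqref{eq:ind} for some $p\ge3/2$. Add $(1-EE^*)A^{-1}T\psi\in\cW^p$ to $\psi$. By Lemma \ref{l:A}, now $T\psi\in\cW^{p+1/2}$. By (b) there are $\varphi\in\cW^{p-1}$ and $\lambda'=O(\e^{p+1/2})$ with
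\[
E^*T\psi+\e^2\beta\mu(\Delta^0+\Lambda_l)\varphi-\lambda'\beta\mu Y_l=\cO(\e^\infty).
\]
Adding $E(\mu\varphi)$ to $\psi$ and $\lambda'$ to $\lambda$ gives \eqref{eq:ind} with $p+1/2$ in place of $p$.

We stop at $p=k$ and multiply $\psi$ by $\sqrt{c_0}$. Every step is continuous in $\e$, and real in case (S). In case (C), the symmetry of $L$ gives $\mathrm{Im}\,\lambda=O(\e^k)$, so we may replace $\lambda$ by its real part.
\end{proof}

\subsection{The nonlinear terms}\label{ss:Q}

To a small $W=\phi U_z+w$, supported in $\{|\z|\le\delta\}$, we associate
\[
\cU(W)(y,z)=\tilde u(y,z+\phi(y)),\qquad\tilde u=U+w .
\]
The value of $\fS(\cU(W))$ at $(y,z-\phi)$ is
\begin{equation}\label{eq:pull}
\tilde u_{zz}+\e\,\mathsf k\,\tilde u_z+\e^2\big(\Delta_\z\tilde u+\tilde u_z\Delta_\z\phi+2\la\n\phi,\n\tilde u_z\ra_\z+|\n\phi|_\z^2\tilde u_{zz}\big)+(\tilde u-a)(1-\tilde u^2),
\end{equation}
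with all coefficients evaluated at $\z=\e(z-\phi)$. Since $\cU'(0)W=W$, this expression equals
\[
\fS(U)-\phi\,\pa_z\fS(U)+LW+\cQ(W),
\]
where $\cQ$ vanishes to second order at $0$. Applying Taylor's formula to \eqref{eq:pull}, we see that $\cQ(W)-\e^2|\n\phi|^2H''(s)$ is a finite sum of terms of two types.
\begin{itemize}
\item[(I)] $\e^2$ times one of $\phi^2$, $h\phi\n\phi$, $\e\phi\n^2\phi$, $\e\n\phi\otimes\n\phi$. The coefficient is smooth in $\phi$ and rapidly decreasing in $z$, uniformly in $\e$.
\item[(II)] One of $\e\phi$, $\e\n\phi$, $\e^2\n^2\phi$, $w$, times a derivative of $w$ of order at most two with respect to $(\e\n,\pa_z)$. The coefficient is uniformly smooth in $(\e\phi,\e\n\phi,w)$.
\end{itemize}
In particular, let $W$ be a combination of real and imaginary parts of quasimodes, with coefficients of size $\sigma\le1$. Then
\begin{equation}\label{eq:Q0}
\big|\cQ(W)-\e^2|\n\phi|^2H''(s)\big|\le C\e^2\sigma^2\varpi^2(1+z^2)^{-1}.
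\end{equation}
The same bound holds for the quadratic part $\cQ_2$ of $\cQ$.

\section{Proof of Theorem \ref{t:2}}\label{s:6}

\emph{Step 1: the approximate kernel.} Let $K_1,\dots,K_d$ be the components of $K$. Set $p_i=10\cdot100^i$ and $k=p_{d+1}$. On $K_\alpha$ choose $l>0$ minimizing $|\e^{-1}-\Lambda_l|$, and let $(\lambda_\alpha,\psi_\alpha)$ be given by Lemma \ref{l:quasi}.

For $f=Ev+w$, formulas \eqref{eq:w}, \eqref{eq:EL} and \eqref{eq:ER} give $\|\cB v\|\le C(\|Lf\|+\e^2\|v\|_h)$. Also $|\e^{-1}-\Lambda_j|\ge c/h$ for $j\ne\pm l$. Expanding $v/\mu$ in a Fourier series and using \eqref{eq:model} and Lemma \ref{l:lin}, we get for real $f$
\begin{equation}\label{eq:gap}
\|f\|\le C\e^{-3/2}\|Lf\|+C\sum_\alpha|\la f,\beta\psi_\alpha\ra| .
\end{equation}

There is $p\in\{p_0,\dots,p_d\}$ such that no $|\lambda_\alpha|$ lies in $(\e^{100p},\e^p]$. Call $\alpha$ \emph{resonant} if $|\lambda_\alpha|\le\e^{100p}$. Let $\cK$ be spanned by the real and imaginary parts of the resonant $\psi_\alpha$, and let $\Pi$ be the orthogonal projection onto $\cK^\perp$. On $\cK$ we have $L=O(\e^{100p})$. For nonresonant $\alpha$,
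\[
|\la f,\beta\psi_\alpha\ra|\le\e^{-p}\big(|\la Lf,\psi_\alpha\ra|+C\e^k\|f\|\big).
\]
Given $f\perp\cK$, choose $X\in\cK$ with $f-X\perp\beta\cK$, and apply \eqref{eq:gap} to $f-X$. Since $\|f\|\le\|f-X\|$, we find that $\Pi L$ is invertible on $\cK^\perp$. The symmetric operator $G=(\Pi L)^{-1}\Pi$ satisfies $\|G\|\le C\e^{-p}$, and
\begin{equation}\label{eq:G}
\|Gg\|\le C\e^{-3/2}\|g\|\quad\text{if $g$ is supported in the tubes around the resonant $K_\alpha$.}
\end{equation}
By \eqref{eq:sup}, $G$ has norm at most $\e^{-2p}$ on $C(\overline\Omega)$.

We shall use the following observation. The integral of a trilinear differential expression in elements of $\cK$, with coefficients $\cO(1)$, is $O(\e^\infty)$. Indeed, on each component the frequencies concentrate at $\pm l\pm l\pm l$, and these have size at least $l$.

\smallskip
\emph{Step 2: reduction.} Let $\varrho=\e^{10p}$, and let $X=\phi U_z+r\in\cK$ with $\|X\|\le\varrho$. Define
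\[
\omega=-G\cQ_2(X),\qquad\omega_0=-\tfrac12\e^2|\n\phi|^2sH'(s),\qquad g=L\omega_0+\cQ_2(X).
\]
By \eqref{eq:H} and \eqref{eq:Q0}, $\|g\|\le C\e^2\varrho^2$. By the observation, the projections of $\omega_0$ and $\cQ_2(X)$ onto $\cK$ are $O(\e^\infty)$. Hence $\omega=\omega_0-Gg+O(\e^\infty)$. From \eqref{eq:G} and \eqref{eq:sup} we get $\|\omega\|\le Ch\varrho^2$ and $\|\omega\|_\infty\le C\varrho^2$. As $\int sH'H''=-c_0/2$,
\begin{equation}\label{eq:quartic}
\la\cQ_2(X),\omega\ra=\la\cQ_2(X),\omega_0\ra+\la\omega,g\ra+O(\e^\infty)=\frac{c_0}4\e^4\int_K|\n\phi|^4+O(\e^{5/2}\varrho^4).
\end{equation}

The function $V=\cU(X)+\omega$ satisfies $\|V-U\|_\infty\le C\varrho$ and $\|\fS(V)\|_\infty\le C\varrho^3$. The contraction $f\mapsto-G[\fS(V+f)-Lf]$ therefore gives $f=f(X)\perp\cK$, smooth in $X$, with
\[
\|f\|_\infty\le C\e^{-2p}\varrho^3,\qquad\fS(V+f)\in\cK .
\]
If $\cK=\{0\}$ we are done. Otherwise let
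\[
J(u)=\frac1\e\int_\Omega\Big(\frac{\e^2}2|\n_xu|^2+\frac14(1-u^2)^2+a\big(u-\tfrac13u^3\big)\Big)dx,\qquad\mathcal R(X)=J(V+f).
\]
We have $J'=-\fS$, $\pa_Xf\perp\cK$ and $\pa_XV=\mathrm{Id}+O(\varrho)$. So every critical point of $\mathcal R$ gives a solution of \eqref{eq:P}. Taylor's formula and the definition of $\omega$ give
\begin{equation}\label{eq:red}
\mathcal R(X)=J(\cU(X))-\tfrac12\la\cQ_2(X),\omega\ra+O(\e^{-1}\varrho^5).
\end{equation}

\smallskip
\emph{Step 3: the reduced energy.} Let $\mathsf a=\int_0^\z a\cJ\,d\z$ and $\tilde u=U+r$. Integrate by parts in the last term of $J$ and translate $z$. Up to a constant, $J(\cU(X))$ equals
\[
\iint\Big\{\Big(\frac{\tilde u_z^2}2+\frac{\e^2}2|\n\tilde u+\tilde u_z\n\phi|_\z^2+\frac{(1-\tilde u^2)^2}4\Big)\cJ-\frac{\mathsf a}\e(1-\tilde u^2)\tilde u_z\Big\}\,dy\,dz,
\]
with coefficients evaluated at $\z=\e(z-\phi)$. We expand this in $X$.

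The linear and quadratic terms are $O(\varrho^{10})$, because $\fS(U)$ and $L|_\cK$ are. The cubic term is $O(\e^\infty)$ by the observation. Each power of $X$ brings a factor $r=O(\e^{3/2}\varrho)$ or one of its scaled derivatives, a factor $\e\phi=O(\e\varrho)$, or a factor $\e\n\phi=O(h\varrho)$. The last of these occurs at most twice, and never in the term containing $\mathsf a$. So the quartic term is $O(\e^3\varrho^4)$. The remainder is $O(\varrho^5)$.

With \eqref{eq:quartic} and \eqref{eq:red} we conclude that
\[
\mathcal R(X)=J(U)-\frac{c_0}8\e^4\int_K|\n\phi|^4+O(\e^{5/2}\varrho^4)\qquad\text{for }\|X\|\le\varrho .
\]
Since $\|\n\phi\|\ge c\|X\|/h$, we have $\e^4\int|\n\phi|^4\ge c\,\e^2\|X\|^4$. Hence $\mathcal R<\mathcal R(0)$ on $\{\|X\|=\varrho\}$, and $\mathcal R$ has an interior maximum. The corresponding solution is $U+O(\varrho)$, so it is a one-layer solution.\qed

\section{Proof of Theorem \ref{t:3}}\label{s:7}

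Here $K=S^m$ with $m\ge2$, $\z=|x|-1$, $\cJ=(1+\z)^m$, $\Delta_\z=(1+\z)^{-2}\Delta_K$ and $\xi=m/\beta$. We set $\rho=\e^{4/5}$.

\subsection{A coefficient with isolated zonal modes}

For $\gamma\in[1,2]$ consider on $S^m$ the operator
\[
\Delta^0=\pa_\theta^2+(m-1)\cot\theta\,\pa_\theta+(\sin^{-2}\theta+\gamma)\Delta_{S^{m-1}}.
\]
It is the round Laplacian plus $\gamma$ times a sum of squares of rotation fields. So it is smooth, elliptic and symmetric. The eigenvalues of $-\Delta^0$ are $\Lambda_{l'}+\gamma\Gamma_j$ for $0\le j\le l'$, where $\Gamma_j=j(j+m-2)$. The value $j=0$ corresponds to the single function $Y_{l'}$.

\begin{lem}\label{l:iso}
There are $\gamma\in[1,2]$, $c_1>0$ and infinitely many even $l$ such that $|\Lambda_{l'}+\gamma\Gamma_j-\Lambda_l|\ge c_1$ whenever $0\le j\le l'$ and $(l',j)\ne(l,0)$.
\end{lem}

\begin{proof}
Fix a large $l$ and $c_1<1$. The inequality can fail only if $1\le j\le l'\le l$ and $3\Lambda_{l'}+1\ge\Lambda_l$, so that $l'\ge cl$. For each $j$ there are thus at most $C(1+\Gamma_j/l)$ relevant values of $l'$. Each excludes an interval of values of $\gamma$ of length $2c_1/\Gamma_j$. The total excluded length is at most $Cc_1\sum_{j=1}^l(\Gamma_j^{-1}+l^{-1})\le Cc_1$, which is less than $1/2$ for small $c_1$. Hence some $\gamma$ survives for infinitely many even $l$.
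\end{proof}

Fix this $\gamma$. Relate $\theta$ to the true polar angle $\vartheta$ of $K$ by
\[
\frac{d\vartheta}{\sin\vartheta}=\frac{\sqrt{1+\gamma\sin^2\theta}}{\sin\theta}\,d\theta,\quad\vartheta(\tfrac\pi2)=\tfrac\pi2,\qquad\text{and set}\quad\beta=\frac{\sin^2\theta}{(1+\gamma\sin^2\theta)\sin^2\vartheta}.
\]
The ratio $\tan(\vartheta/2)/\tan(\theta/2)$ is a smooth positive function of $\cos\theta$. So this change of angle is a diffeomorphism of the sphere, and $\beta$ is smooth and positive. The operators $\beta^{-1}\Delta_K$ and $\Delta^0$ have the same principal symbol.

Define $\mu>0$ by requiring that $\beta\mu^2dy$ be the round measure in the variable $\theta$. Then $(\beta\mu)^{-1}\Delta_K\,\mu-\Delta^0$ is a real symmetric operator of order at most one, hence a function $P_0$. This gives \eqref{eq:model}.

Let $c_2=c_0^{-1}\int s^2H'^2$, and define $b_2$ on $K$ by
\begin{equation}\label{eq:b2}
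2\sqrt2\,m\,b_2/\beta+c_2\beta^2+3m+\beta P_0=c_*\beta .
\end{equation}
Here the constant $c_*$ is taken so large that $b_2>0$. The functions $\beta,\mu,b_2$ are zonal and symmetric about the equator.

Choose an admissible $O(m)$-invariant function $a_0$, with zero set $K$, which equals $\beta\z/\sqrt2+b_2\z^2$ near $K$. We consider the coefficients
\[
a=a_0+\z^4\chi(\z)\,q(y),\qquad q\in\mathcal X=\{q\in C^\infty(K)\text{ zonal}:\ \max|q|<1\}.
\]
The cutoff $\chi$ equals $1$ near $0$, and its support is so small that all these functions are admissible with zero set $K$. We are then in case (S). Fix $q$. Constants may depend on $q$ and $k$, but not on $l$.

\begin{lem}\label{l:res}
For each large $l$ from Lemma \ref{l:iso} there is $\e\asymp l^{-2}$ for which $\lambda=0$ in Lemma \ref{l:quasi}. For this $\e$ the following hold.
\begin{itemize}
\item[(i)] If $f=Ev+w$ and $\int_Kv\beta\mu Y_l=0$, then $\e^2\|v\|_h\le C(\|E^*Lf\|+\e\|w\|_*)$.
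\item[(ii)] If $|\sigma|\le h$, then $\la\cQ(\sigma\psi),\psi\ra\le-c\,\e^2h^m\sigma^2$.
\end{itemize}
\end{lem}

\begin{proof}
Integration by parts gives $E^*LEv=\e^2\mathrm{div}(\mathsf A\n v)+\mathsf Bv$, where
\[
\mathsf A=\int(1+\e z)^{-2}\Psi^2\cJ dz=1-2\e\xi+\cO(\e^2),\qquad\mathsf B=\int\Psi L\Psi\,\cJ dz .
\]
By \eqref{eq:H} and \eqref{eq:U1}, $2\int H'\pa_zU_1=-\int sH'\cL_0U_1=-c_0c_2\beta+\cO(\e)$. Therefore
\begin{align*}
\int U_z^2\cJ dz&=c_0(1+\e m\xi-\e c_2\beta)+\cO(\e^2),\\
\int a_\z(1-U^2)U_z\cJ dz&=c_0\big(\beta+\e m\xi\beta+2\sqrt2\,\e\xi b_2\big)+\cO(\e^2).
\end{align*}
From \eqref{eq:LUz} we obtain $\mathsf B/\mathsf A=\e\beta+\e^2(2\sqrt2\xi b_2+c_2\beta^2+3m)+\cO(\e^3)$. By \eqref{eq:model} and \eqref{eq:b2}, it follows that in $L^2(K)$
\begin{equation}\label{eq:eff}
\mathsf A^{-1}E^*LE(\mu\varphi)=\e^2\beta\mu(\Delta^0+\e^{-1}+c_*)\varphi+O(\e^{5/2}\|\varphi\|_h).
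\end{equation}
Pair the equation for $\psi$ with $E(\mathsf A^{-1}\mu Y_l)$, and use $\|E^*Lr\|\le C\e^{5/2}\|\varpi\|$. For $|\e^{-1}+c_*-\Lambda_l|\le1$ this gives
\[
\lambda=\e^2\big(\e^{-1}+c_*-\Lambda_l+O(h)\big).
\]
By continuity, $\lambda=0$ for some $\e$ with $\e^{-1}+c_*=\Lambda_l+O(h)$. Now (i) follows from \eqref{eq:eff}, Lemma \ref{l:iso} and \eqref{eq:w}.

For (ii), write $\phi=\phi_\psi$. Insert $\sigma\psi$ in \eqref{eq:pull} and use $r\in\cW^{3/2}$. We get
\[
\sigma^{-2}\cQ(\sigma\psi)=\frac{\e^2|\n\phi|^2}{(1+\e z)^2}U_{zz}+\big(2\e^3\phi\Delta_K\phi-\sqrt2\,\e^2b_2\phi^2\big)H'(s)+O(\e^{5/2}\varpi^2).
\]
We pair this with $\psi=\phi U_z+r$, using
\begin{gather*}
\int(1+\e z)^{m-2}U_{zz}U_z\,dz=-\tfrac{m-2}2c_0\e+O(\e^2),\\
\int_K\phi|\n\phi|^2=-\tfrac12\int_K\phi^2\Delta_K\phi,\qquad\e\Delta_K\phi=-\beta\phi+O(h\varpi).
\end{gather*}
The result is
\[
\la\cQ(\sigma\psi),\psi\ra=-c_0\e^2\sigma^2\Big[\int_K\Big(\frac{m+6}4\beta+\sqrt2\,b_2\Big)\mu^3Y_l^3\,dy+O\Big(h\int_K\varpi^3\Big)\Big].
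\]
Now (ii) follows from \eqref{eq:varpi} and \eqref{eq:cube}.
\end{proof}

\subsection{Nonexistence}

\begin{pro}\label{p:non}
Let $p>m+10$ and $k=2p$. Let $l$ and $\e$ be as in Lemma \ref{l:res}, and put $\eta=\e^p$. For $l$ large, the equation with $q$ replaced by $q+\eta\mu Y_l$ has no solution in $\{|\z|<h\}$ satisfying \eqref{eq:close}.
\end{pro}

\begin{proof}
Suppose that $u$ is such a solution. The symbols $U,L,\cQ,\psi$ continue to refer to $q$.

\smallskip
\emph{Step 1: decomposition.} By the maximum principle and interior estimates, $u\mp1$ and its derivatives are exponentially small on $\{h/2\le\pm\z\le3h/4\}$. We cut it off there, so that $u=\pm1$ further out. This produces an error $O(\e^\infty)$ in the equation. Elliptic estimates give $\e^i|\n_x^i(u-U)|\le C\rho$ for $i\le2$.

By the implicit function theorem we can solve $\int(u(y,z-\phi)-U)U_z\cJ dz=0$ for $\phi(y)$. Thus $u=\cU(W)$ with $W=\phi U_z+w$, and
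\begin{equation}\label{eq:apriori}
|\phi|+\e|\n\phi|+\e^2|\n^2\phi|+|w|\le C\rho .
\end{equation}
The equation becomes
\begin{equation}\label{eq:W}
LW+\cQ(W)=\mathcal F,\qquad\mathcal F=\eta\,\e^4(z-\phi)^4\mu Y_l(1-\tilde u^2)+O(\e^k).
\end{equation}
Since $\tilde u=H(s)+O(\rho)$, \eqref{eq:varpi} gives
\begin{equation}\label{eq:F}
\|\mathcal F\|\le C\eta,\qquad\la\mathcal F,\psi\ra\ge c\,\eta\,\e^4h^{m-1}.
\end{equation}

\smallskip
\emph{Step 2: a difference estimate.} Let $|\sigma|\le C\rho$ and write $W-\sigma\psi=\phi_1U_z+w_1$. Put
\[
[\phi_1]=\sum_{i\le2}h^i|\n^i\phi_1|,\qquad[w_1]=\sum_{i\le2}\e^i|\n_x^iw_1|,\qquad B=(|\sigma|\varpi+|\phi_1|)[\phi_1]+\e|\n\phi_1|^2 .
\]
Take differences factor by factor in the terms (I) and (II) of Subsection \ref{ss:Q}, using \eqref{eq:apriori}. This gives $\cQ(W)-\cQ(\sigma\psi)=\e\,\mathsf d(y)H''(s)+\mathsf e$, where $|\mathsf d|\le CB$ and
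\begin{equation}\label{eq:diff}
|\mathsf e|\le\frac{C\e^2B}{1+z^2}+C\min\big\{\rho,\ h|\sigma|\varpi+h[\phi_1]+|w_1|\big\}\,[w_1].
\end{equation}
The inequality $\|\n\phi_1\|_{L^4}^2\le C\|\phi_1\|_\infty\|\phi_1\|_{H^2}$ gives $\|B\|\le C\rho\|\phi_1\|_h$. Also $E^*H''(s)=O(\e)$. Therefore
\begin{equation}\label{eq:lip}
\begin{aligned}
\|\cQ(W)-\cQ(\sigma\psi)\|&\le C\rho\big(\e\|\phi_1\|_h+\|w_1\|_*\big),\\
\|E^*(\cQ(W)-\cQ(\sigma\psi))\|&\le C\rho\big(\e^2\|\phi_1\|_h+\|w_1\|_*\big).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the resonant amplitude.} We first use \eqref{eq:lip} with $\sigma=0$. Together with \eqref{eq:w} and \eqref{eq:W}, it gives
\[
\|w\|_*\le C(\e^{3/2}\|\phi\|_h+\eta),\qquad\|E^*LW\|\le C(\rho\,\e^{3/2}\|\phi\|_h+\eta).
\]
Now choose $\sigma\in\R$ so that $W-\sigma\psi=\phi_1U_z+w_1$ satisfies the orthogonality condition in Lemma \ref{l:res}(i). We have
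\[
\|\phi\|_h\le\|\phi_1\|_h+C|\sigma|\|\varpi\|,\qquad\|w_1\|_*\le\|w\|_*+C\e^{3/2}|\sigma|\|\varpi\| .
\]
As $\rho/h\to0$, that lemma gives
\[
\|\phi_1\|_h\le C\rho h^{-1}|\sigma|\,\|\varpi\|+C\e^{-2}\eta\le C\e^{1/20}|\sigma|h^{m/2}+C\e^{-2}\eta .
\]
On a polar cap of radius $ch$ we have $\phi_\psi\ge c$. Taking the $L^2$ norm of $\sigma\phi_\psi=\phi-\phi_1$ on this cap gives $|\sigma|h^{m/2}\le C(\rho h^{m/2}+\|\phi_1\|_h)$. Hence $|\sigma|\le C\rho$, and Step 2 applies to this $\sigma$.

\smallskip
\emph{Step 4: the reduced equation.} Let $S=|\sigma|\,\|\varpi^2\|$, so that $S^2\le C\sigma^2h^m|\log h|$. By \eqref{eq:Q0},
\[
\|\cQ(\sigma\psi)\|\le C\e\rho S,\qquad\|E^*\cQ(\sigma\psi)\|\le C\e^2\rho S .
\]
Apply \eqref{eq:w} and Lemma \ref{l:res}(i) to $W-\sigma\psi$, using \eqref{eq:W} and \eqref{eq:lip}. We find
\[
\|w_1\|_*\le C\big(\e\rho S+\eta+\e^{3/2}\|\phi_1\|_h\big),\qquad\e^2\|\phi_1\|_h\le C\big(\e^2\rho S+\eta+\rho\|w_1\|_*\big).
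\]
Since $\rho/h\to0$ and $\rho^2/\e=\e^{3/5}$, it follows that
\[
S_1:=\|\phi_1\|_h+\e^{-1}\|w_1\|_*\le C\big(\e^{3/5}S+\e^{-2}\eta\big).
\]
We have $|\psi|\le C\varpi/(1+z^2)$ and $\int H''(s)\psi\cJ dz=O(\e\varpi)$. So \eqref{eq:diff} gives
\[
|\la\cQ(W)-\cQ(\sigma\psi),\psi\ra|\le C\e^{3/2}(SS_1+S_1^2)\le C\e^{21/10}S^2+C\e^{-4}\eta^2 .
\]
The first term on the right is $o(\e^2h^m)\sigma^2$.

Finally, pair \eqref{eq:W} with $\psi$. Since $\lambda=0$, we have $\la LW,\psi\ra=O(\e^{k-1})$. By \eqref{eq:F} and Lemma \ref{l:res}(ii),
\[
c\,\eta\,\e^4h^{m-1}+c\,\e^2h^m\sigma^2\le C\e^{-4}\eta^2 .
\]
This is impossible for large $l$, because $\eta=\e^p$ and $p>m+10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $\mathcal X_j$ be the set of $q\in\mathcal X$ such that, for some $\e<1/j$, there is no solution in $\{|\z|<\sqrt\e\}$ satisfying \eqref{eq:close}. Condition \eqref{eq:close} does not depend on $q$. For fixed $\e$, interior estimates show that the existence of such a solution is a closed condition on $q$. Hence $\mathcal X_j$ is open in the $C^\infty$ topology.

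It is also dense, by Proposition \ref{p:non}, since $\|\e^p\mu Y_l\|_{C^p}\to0$ as $l\to\infty$ and $p$ can be taken arbitrarily large. By Baire's theorem $\bigcap_j\mathcal X_j$ is nonempty. This proves the first assertion.

For the second, suppose that \eqref{eq:one} holds along a sequence $\e\to0$, for some smooth $\Phi$. Test the equation with $\varphi(y)H'(z+\Phi)$, suitably cut off, where $\varphi$ is smooth. Since $\cL_0H'=0$, we obtain
\[
c_0\,\e\int_K(\kappa+\beta\Phi)\varphi=O(\e^2).
\]
So $\Phi=-\kappa/\beta$; this computation is valid for every admissible $a$. Then \eqref{eq:one} implies \eqref{eq:close} for small $\e$, which is excluded for $\e=\e_j$.
\end{proof}

\end{document}
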